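\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\Dco}{\mathsf D^{\mathsf{bco}}}
\newcommand{\Dctr}{\mathsf D^{\mathsf{bctr}}}
\newcommand{\DP}{\mathsf D^{\mathsf{co}}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\boL}{\mathbb L}
\newcommand{\boF}{\mathbb F}
\newcommand{\tA}{\widetilde A}
\newcommand{\lm}{\varprojlim\nolimits}
\newcommand{\clm}{\varinjlim\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
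\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Contraderived categories as duals]{Contraderived categories of
CDG-modules as duals of coderived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an arbitrary CDG-ring. We prove that the tensor product
identifies Becker's contraderived category of left CDG-modules over $B$
with the category of colimit-preserving functors from the coderived
category of right CDG-modules to spectra. This removes the coherence
assumption from a duality theorem of Positselski and
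\v S\v tov\'\i\v cek. When products of shifts of the underlying graded
ring have bounded flat dimension, both categories are dualizable and
each is the dual of the other, although they need not be compactly
generated. In general, the contraderived category can vanish while the
coderived one does not. If there is a measurable cardinal, the duality
fails for Positselski's version of the coderived category. In fact,
granted the consistency of such a cardinal, the assertion that the two
versions agree for all CDG-rings is independent of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{Brief summary}
Let $B=(B^*,d,h)$ be a curved DG-ring (CDG-ring). Write $\Dco(B)$ for
Becker's coderived category of \emph{right} CDG-modules over $B$, and
$\Dctr(B)$ for his contraderived category of \emph{left} CDG-modules.
Positselski and \v S\v tov\'\i\v cek \cite[Theorem~0.3]{PS} proved that,
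when $B^*$ is graded right coherent, $\Dctr(B)$ is compactly generated
and the tensor product makes its compact objects opposite to those
of $\Dco(B)$.

Since $\Dco(B)$ is compactly generated in that case, their theorem
amounts to saying that \emph{$\Dctr(B)$ is the dual of $\Dco(B)$}, that
is, the category of colimit-preserving functors on it. We show that this
statement is true for every CDG-ring. We then examine which of its
consequences survive without coherence, and whether Becker's definition
of the coderived category is essential for it.

\subsection{Compact generators and coherence}
For an ordinary ring, the two categories are the homotopy categories of
injective right modules and of projective left modules. Compact
generation of the former is due to Krause \cite{Kra} in the Noetherian
case and to \v S\v tov\'\i\v cek \cite{Sto} in the coherent case. The
latter was treated by J\o rgensen \cite{Jor} and Neeman \cite{Neem}.
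Neeman also described its compact objects over any ring, and showed that
they need not generate \cite[Proposition~7.12 and Example~7.16]{Neem}.
The extensions to CDG-modules \cite{PS5,PS} and to contramodules
\cite{PSc} assume coherence. Outside of the coherent case there are
results for special classes of rings, such as group algebras \cite{GP}.

In the concluding remarks of \cite{Ef}, Efimov defines the
\emph{non-coherence rank} of an ordinary ring. He states that the
coderived category is dualizable when the rank is finite, and notes that
he knows no such ring for which it fails to be compactly generated.

\subsection{Two definitions of the coderived category}
Positselski's coderived category $\DP(B)$ is the quotient of the
homotopy category by the localizing subcategory generated by the
totalizations of short exact sequences. It coincides with $\Dco(B)$ when
countable direct sums of injective graded modules have finite injective
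dimension \cite[Theorem~3.7]{Pos}. Whether the constructions of
Positselski and Becker can ever disagree is recorded as an open problem
in \cite[Section~0.1]{PS}. A related question, about flat modules,
appears in \cite[Section~0.2]{PS}.

\subsection{Description of the results}
For a presentable stable $\infty$-category $\sC$, let $\sC^\vee$ be the
category of colimit-preserving functors from $\sC$ to spectra. Our main
result is the following.

\begin{thm}[Theorem~\ref{duality} and Corollary~\ref{compacts}]
\label{intro-duality}
For every CDG-ring $B$, the functor $F\mapsto{-}\ot_B^\boL F$ is an
equivalence
$$
 \Dctr(B)\simeq\Dco(B)^\vee .
$$
It induces a fully faithful contravariant functor\/ $\Xi$ from the
compact objects of\/ $\Dco(B)$ to those of\/ $\Dctr(B)$. Whenever\/
$\Dco(B)$ is compactly generated, so is\/ $\Dctr(B)$, and\/ $\Xi$ is an
anti-equivalence.
\end{thm}

The proof is a derived version of the Govorov--Lazard theorem. Its test
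objects are modelled on Neeman's generators, the bounded below complexes
of finitely generated projective modules \cite{Neem}. The interleaving
of sequences that we use also occurs in \cite[Proposition~4.7]{PS}.

For the duality to hold in both directions, much less than coherence
suffices. Consider the following condition on $B$, for an integer
$n\ge0$:
\begin{itemize}
\item[$(\mathrm P_n)$] every product of shifts of $B^*$, formed in the
category of graded left $B^*$-modules, has flat dimension at most $n$.
\end{itemize}
By the graded version of Chase's theorem \cite{Ch}, $(\mathrm P_0)$ is
graded right coherence. Every graded ring of weak global dimension at
most $n$ satisfies $(\mathrm P_n)$.

\begin{thm}[Theorem~\ref{dualizable}]\label{intro-dualizable}
Suppose that $B$ satisfies $(\mathrm P_n)$ for some $n$. Then\/
$\Dco(B)$ and\/ $\Dctr(B)$ are dualizable, and each is the dual of the
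other. Their categories of compact objects are anti-equivalent, and one
of them is compactly generated if and only if the other is.
\end{thm}

For ordinary rings, the dualizability of $\Dco$ in this theorem is
Efimov's statement quoted above. The next result shows that the two
theorems cannot be strengthened in the obvious ways. Part~(a) supplies
an example of the kind that Efimov mentions.

\begin{thm}[Example~\ref{almost} and Theorem~\ref{zero-dual}]
\leavevmode\par
\textup{(a)} There is a commutative local ring satisfying
$(\mathrm P_1)$ for which neither category is compactly generated. \par
\textup{(b)} There is a CDG-ring $B$ with\/ $\Dctr(B)=0$ and\/
$\Dco(B)\ne0$. So the roles of the two categories in
Theorem~\ref{intro-duality} cannot be exchanged.
\end{thm}

Finally, one can ask for Theorem~\ref{intro-duality} with $\DP(B)$ in
place of $\Dco(B)$. The answer depends on set theory.

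\begin{thm}[Theorems~\ref{measurable} and~\ref{square}]
\label{intro-independence}
\leavevmode\par
\textup{(a)} If there is a measurable cardinal, then there is a Boolean
ring $R$ for which the natural functor\/ $\DP(R)\to\Dco(R)$ is not an
equivalence, and Theorem~\ref{intro-duality} fails for\/ $\DP(R)$. \par
\textup{(b)} If there are no weakly inaccessible cardinals and\/
$\square_\mu$ holds for all singular $\mu$, then\/ $\DP(B)=\Dco(B)$ for
every CDG-ring $B$.
\end{thm}

The hypothesis of~(b) is consistent relative to ZFC. Thus, for coderived
categories of CDG-modules, the problem from \cite[Section~0.1]{PS} is
independent of ZFC, provided that a measurable cardinal is consistent.
We do not settle the analogous problem for contraderived categories. Nor
do we give a ring-theoretic characterization of compact generation.

\subsection{Conventions}
The words ``coderived'', ``contraderived'', and ``coacyclic'' refer to
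Becker's notions unless Positselski is named. We omit the decorations
on CDG-modules, and write $M^*$ for the graded module underlying $M$.
An ordinary ring is a CDG-ring concentrated in degree zero, and its
CDG-modules are complexes. Numbered references to \cite{PS} follow its
arXiv version of January 2024.

\Section{Preliminaries on CDG-Modules and Dual Categories}

\subsection{CDG-modules}
In a CDG-ring one has $d^2=[h,{-}]$ and $d(h)=0$. The differential
satisfies $d^2(x)=hx$ on a left CDG-module and $d^2(y)=-yh$ on a right
one. With closed morphisms of degree zero, CDG-modules form the abelian
category of graded modules over the ring $B^*[\delta]$, in which
$[\delta,b]=d(b)$ and $\delta^2=h$. The ring $B^*[\delta]$ is free of
rank two over $B^*$ on either side. Exact sequences and direct limits of
CDG-modules are taken in this abelian category.

A CDG-module is \emph{projective}, \emph{injective}, \emph{flat}, or
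\emph{finitely presented} if it is so over $B^*[\delta]$. The prefix
``graded-'' refers to the corresponding property over $B^*$. Projective
CDG-modules are graded-projective, and injective ones are
graded-injective. The symbols $\Hom_B$ and $\ot_B$ denote Hom and tensor
product over $B^*$ with their natural differentials. See
\cite[Section~1]{PS} for details.

\subsection{The coderived category}
A right CDG-module $X$ is \emph{coacyclic} if $\Hom_B(X,J)$ is acyclic
for all graded-injective $J$. The category $\Dco(B)$ is the quotient of
the homotopy category by the coacyclic modules.

\begin{thm}[{\cite[Proposition~1.3.6]{Bec},
\cite[Section~7 and Corollary~8.20]{PS5}}]\label{co-facts}
\leavevmode\par
\textup{(a)} The category\/ $\Dco(B)$ is equivalent to the homotopy
category of graded-injective CDG-modules. \par
\textup{(b)} The coacyclic modules form the smallest class containing
the contractible ones and closed under extensions and direct limits.
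This class contains the totalizations of finite exact sequences. \par
\textup{(c)} If $B^*$ is graded right coherent, then the finitely
presented CDG-modules are compact generators of\/ $\Dco(B)$, and their
absolute derived category embeds fully faithfully into\/ $\Dco(B)$.
\end{thm}

By (b), a DG-functor between categories of CDG-modules that is exact and
preserves direct limits also preserves coacyclicity.

\subsection{The contraderived category}
The category $\Dctr(B)$ is the homotopy category of graded-projective
left CDG-modules. We use its description by graded-flat modules. Recall
that a graded module $C$ is \emph{cotorsion} if $\Ext^1(G,C)=0$ for all
flat graded modules $G$.

\begin{thm}[{\cite[Theorems~4.13 and~4.15, Section~6.1,
Lemmas~6.12--6.13]{PS}}]\label{contra-facts}
\leavevmode\par
\textup{(a)} The category\/ $\Dctr(B)$ is the quotient of the homotopy
category of graded-flat CDG-modules by the flat ones. Direct sums of
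graded-flat modules are coproducts in it. \par
\textup{(b)} Every object of\/ $\Dctr(B)$ is isomorphic to a graded-flat
graded-cotorsion module $F$. For such $F$ and any graded-flat $Q$,
morphisms from $Q$ to $F$ in\/ $\Dctr(B)$ are computed by the complex\/
$\Hom_B(Q,F)$. \par
\textup{(c)} Let $F$ be graded-flat. Then $X\ot_BF$ is acyclic for all
coacyclic $X$. It is acyclic for all $X$ if and only if $F$ is flat.
\end{thm}

Over an ordinary ring, the flat CDG-modules are the acyclic complexes of
flat modules with flat cocycles. They are direct limits of contractible
complexes \cite[Remark~1.2]{PS}.

\subsection{Dual categories}
Both $\Dco(B)$ and $\Dctr(B)$ come from cofibrantly generated model
structures on the abelian categories of CDG-modules
\cite[Proposition~1.3.6]{Bec}. We regard them as presentable stable
$\infty$-categories. Complexes of abelian groups are regarded as
spectra, and $\Map$ denotes the mapping spectrum. By
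Theorem~\ref{co-facts}(b), morphisms with coacyclic cones are closed
under direct limits. Hence \emph{direct limits of CDG-modules are
colimits in $\Dco(B)$}.

A functor between presentable stable categories is \emph{continuous} if
it preserves colimits, or equivalently, if it is exact and preserves
coproducts. The category $\sC^\vee$ of continuous functors $\sC\to\Sp$
is presentable, and its colimits are computed objectwise
\cite[Proposition~5.5.3.8]{HTT}. The category $\sC$ is \emph{dualizable}
if and only if it is a retract, by continuous functors, of a compactly
generated one \cite[Proposition~D.7.3.1]{SAG}. In that case $\sC^\vee$
is dualizable and $\sC\to\sC^{\vee\vee}$ is an equivalence.

By Theorem~\ref{contra-facts}, the tensor product with graded-flat
modules descends to a pairing $\ot_B^\boL$ that is continuous in each
variable. It defines a continuous functor
$$
 \Phi\colon\Dctr(B)\rarrow\Dco(B)^\vee,\qquad
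 \Phi(F)={-}\ot_B^\boL F .
$$

\Section{The Contraderived Category is the Dual of the Coderived One}

Throughout this section, $B$ is an arbitrary CDG-ring.

\subsection{Towers}
By a \emph{tower} we mean a sequence
$$
 L_0\longleftarrow L_1\longleftarrow L_2\longleftarrow\dotsb
$$
of closed morphisms of finitely presented right CDG-modules in which
every map of graded modules $L_{n+1}^*\to L_n^*$ factors through a
finitely generated projective graded module $P_n$. The module $P_n$ is
not required to carry a differential.

Put $M^\dagger=\Hom_B(M,B)$. Since $B$ is a CDG-bimodule over itself,
each $L_n^\dagger$ is a left CDG-module. To a tower $L$ we assign the
left CDG-module
$$
 Q_L=\clm_n L_n^\dagger .
$$

\begin{lem}\label{tower}
Let $L$ be a tower, and put $Q=Q_L$. \par
\textup{(a)} The module $Q$ is graded-flat. \par
\textup{(b)} For every right CDG-module $X$, the evaluation maps induce
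an isomorphism of complexes $X\ot_BQ\simeq\clm_n\Hom_B(L_n,X)$. \par
\textup{(c)} Let $c_n\in L_n\ot_BQ$ be the cocycle corresponding
under~\textup{(b)} to the identity of $L_n$. For every left CDG-module
$F$, the map $f\mapsto((1\ot f)c_n)_n$ is an isomorphism of complexes
$$
 \Hom_B(Q,F)\simeq\lm_n(L_n\ot_BF).
$$
If $F$ is graded-cotorsion, then\/ $\lm^1_n(L_n\ot_BF)^i=0$ in every
degree $i$.
\end{lem}

\begin{proof}
The cocycles $c_n$ form a compatible family, and all the maps in the
statement commute with the differentials. So we may forget the
differentials. Then $(L_n^*)$ and $(P_n)$ are cofinal subsequences of
one inverse sequence, and all the limits can be computed with $P_n$ in
place of $L_n^*$.

In particular, $Q^*=\clm P_n^\dagger$ is flat. Part~(b) follows from the
isomorphisms $X\ot P_n^\dagger\simeq\Hom(P_n,X)$. The family $(c_n)$
corresponds to the images in $P_n\ot Q$ of the canonical elements of
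$P_n\ot P_n^\dagger$. Hence the map in~(c) is the inverse limit of the
isomorphisms $\Hom(P_n^\dagger,F)\simeq P_n\ot F$. Finally, the
telescope sequence
$$
 0\rarrow\bigoplus\nolimits_nP_n^\dagger\rarrow
 \bigoplus\nolimits_nP_n^\dagger\rarrow Q^*\rarrow0
$$
is a projective resolution. It identifies $\lm^1_n(P_n\ot F)^i$ with
$\Ext^1(Q^*,F^*[i])$, which vanishes for cotorsion $F^*$.
\end{proof}

\subsection{Morphisms from the module of a tower}
The next proposition computes morphisms from $Q_L$ on both sides
of $\Phi$.

\begin{prop}\label{yoneda}
Let $L$ be a tower. \par
\textup{(a)} For every $\Theta\in\Dco(B)^\vee$, evaluation on the
cocycles $c_n$ gives an equivalence\/
$\Map(\Phi Q_L,\Theta)\simeq\holim_n\Theta(L_n)$. \par
\textup{(b)} For every $F\in\Dctr(B)$, the map\/
$\Map(Q_L,F)\to\Map(\Phi Q_L,\Phi F)$ is an equivalence.
\end{prop}

\begin{proof}
The cocycles $c_n$ define a morphism $\clm_n\Map(L_n,{-})\to\Phi Q_L$ in
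the category of all exact functors $\Dco(B)\to\Sp$. For a
graded-injective $J$, the spectrum $\Map(L_n,J)$ is the complex
$\Hom_B(L_n,J)$. On such $J$, our morphism is the inverse of the
isomorphism in Lemma~\ref{tower}(b). So it is an equivalence by
Theorem~\ref{co-facts}(a), and (a) follows from the Yoneda lemma.

In~(b), we may take $F$ graded-flat and graded-cotorsion. By~(a) and
Theorem~\ref{contra-facts}(b), the map in question is the composition
$$
 \Hom_B(Q_L,F)\rarrow\lm_n(L_n\ot_BF)\rarrow\holim_n(L_n\ot_BF).
$$
By Lemma~\ref{tower}(c), the first arrow is an isomorphism and the
second is a quasi-isomorphism.
\end{proof}

\subsection{Towers detect continuous functors}
The following lemma replaces the use of coherence. A syzygy of a
finitely presented module need not be finitely presented. However, any
one class in the value of a continuous functor comes from a finitely
presented approximation of the syzygy.

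\begin{lem}\label{detect}
Let $\Theta\in\Dco(B)^\vee$. If\/ $\Map(\Phi Q_L,\Theta)=0$ for every
tower $L$, then $\Theta=0$.
\end{lem}

\begin{proof}
Let $N$ be a finitely presented right CDG-module, and let
$t\in\pi_0\Theta(N)$. Choose an exact sequence $0\to K\to P\to N\to0$
in which $P$ is a finitely generated projective CDG-module. Write $K$ as
a direct limit of finitely presented CDG-modules $K_i$.

The closed morphism $\cone(K\to P)\to N$ is invertible in $\Dco(B)$,
because its cone is the totalization of our exact sequence. Its source
is the direct limit of the finitely presented modules $\cone(K_i\to P)$.
As $\Theta$ is continuous, $t$ is the image of a class
$t'\in\pi_0\Theta(N')$, where $N'=\cone(K_i\to P)$ for some $i$. The
morphism $N'\to N$ vanishes on the graded summand $K_i^*[1]$. So, as a
map of graded modules, it factors through the finitely generated
projective module $P^*$.

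Repeating this step, we obtain a tower $L$ with $L_0=N$ and an element
of $\lm_n\pi_0\Theta(L_n)$ whose zeroth component is $t$. The Milnor
sequence shows that this element lifts to $\pi_0\holim_n\Theta(L_n)$.
That group is zero by Proposition~\ref{yoneda}(a), so $t=0$.

Applying this to the shifts of $N$, we get $\Theta(N)=0$. Every
CDG-module is a direct limit of finitely presented ones, and therefore
$\Theta=0$.
\end{proof}

\subsection{The duality theorem}
We now combine the two preceding results.

\begin{thm}\label{duality}
For every CDG-ring $B$, the functor\/
$\Phi\colon\Dctr(B)\to\Dco(B)^\vee$ is an equivalence.
\end{thm}

\begin{proof}
Suppose that $\Map(Q_L,F)=0$ for all towers $L$. Then $\Phi F=0$ by
Proposition~\ref{yoneda}(b) and Lemma~\ref{detect}, so $F=0$ by
Theorem~\ref{contra-facts}(c). Thus the functors $\Map(Q_L,{-})$ jointly
detect equivalences in $\Dctr(B)$.

Being continuous, $\Phi$ has a right adjoint $\Psi$. By
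Proposition~\ref{yoneda}(b), the unit $F\to\Psi\Phi F$ becomes an
equivalence under every $\Map(Q_L,{-})$. Hence the unit is invertible.
The cone of the counit $\Phi\Psi\Theta\to\Theta$ is then annihilated by
$\Psi$. But $\Psi\Theta'=0$ implies $\Map(\Phi Q_L,\Theta')=0$ for all
$L$, and so $\Theta'=0$ by Lemma~\ref{detect}. Therefore the counit is
invertible as well.
\end{proof}

\subsection{Compact objects}
For a compact object $N\in\Dco(B)$, the functor $\Map(N,{-})$ is
continuous. So we can define
$$
 \Xi(N)=\Phi^{-1}(\Map(N,{-}))\in\Dctr(B).
$$

\begin{cor}\label{compacts}
Let $B$ be a CDG-ring. \par
\textup{(a)} The contravariant functor\/ $\Xi$ is fully faithful, takes
values in compact objects, and satisfies
$$
 \Map(\Xi N,F)\simeq N\ot_B^\boL F,\qquad
 X\ot_B^\boL\Xi N\simeq\Map(N,X).
$$\par
\textup{(b)} If\/ $\sS$ is a set of compact generators of\/ $\Dco(B)$,
then\/ $\Xi(\sS)$ is a set of compact generators of\/ $\Dctr(B)$. \par
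\textup{(c)} If\/ $\Dco(B)$ is dualizable (for instance, compactly
generated), then the pairing also identifies\/ $\Dco(B)$ with\/
$\Dctr(B)^\vee$. In this case\/ $\Xi$ is an anti-equivalence between the
categories of compact objects, and compact generation of either category
implies that of the other.
\end{cor}

\begin{proof}
In~(a), the second formula is the definition of $\Xi$. The first formula
and full faithfulness follow from Theorem~\ref{duality} and the Yoneda
lemma. The first formula shows that $\Xi N$ is compact.

In~(b), suppose that $\Map(\Xi N,F)=0$ for all $N\in\sS$. Then the
continuous functor $\Phi F$ vanishes on a set of generators. Hence
$\Phi F=0$ and $F=0$.

The first assertion of~(c) is the equivalence
$\sC\simeq\sC^{\vee\vee}$. It allows us to repeat (a) and (b) with the
two categories exchanged. In particular, for each compact $F\in\Dctr(B)$
there is a compact $N\in\Dco(B)$ with $\Map(N,X)\simeq X\ot_B^\boL F$
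naturally in $X$. This says that $F\simeq\Xi N$.
\end{proof}

In the coherent case, Corollary~\ref{compacts} and
Theorem~\ref{co-facts}(c) recover \cite[Theorem~0.3]{PS}. The objects
$\Xi N$ agree with those constructed there, since they corepresent the
same functors \cite[Proposition~6.9]{PS}.

\begin{ex}
Let $A\ne0$ be a CDG-algebra over a field $k$ with $A^*$ graded right
coherent. Let $R$ be a $k$-algebra having a finite resolution by
projective bimodules, and put $B=A\ot_kR$. If $R$ is not right coherent,
as for $R=k\langle x,y\rangle\ot_k k\langle x,y\rangle$, then neither is
$B^*$.

Restriction from $B$ to $A$ preserves coacyclicity, graded-injectivity,
and direct sums. So its left adjoint ${-}\ot_kR$ preserves compact
objects of the coderived categories. Tensoring a right CDG-module $X$
over $R$ with the bimodule resolution gives a finite resolution of $X$
by summands of direct sums of copies of $X\ot_kR$. Hence the modules
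$N\ot_kR$, with $N$ finitely presented over $A$, are compact generators
of $\Dco(B)$. By Corollary~\ref{compacts}, $\Dctr(B)$ is compactly
generated too.
\end{ex}

\Section{Dualizability of the Coderived Category}

We exhibit an arbitrary CDG-ring as a corner of a coherent one.
Condition $(\mathrm P_n)$ then makes its coderived category a retract of
a compactly generated category.

\subsection{A coherent matrix CDG-ring}
Choose an infinite cardinal $\kappa\ge|B^*|$. Let $E$ be the free graded
right $B^*$-module on a basis $(v_s)$ having $\kappa$ elements in each
degree, and single out a basis element $v_0$ of degree zero. Put
$$
 d_E(v_sb)=(-1)^{|v_s|}v_s\,d(b),\qquad h'(v_sb)=v_shb .
$$
Let $B'{}^*$ be the graded endomorphism ring of $E$, and let $d'$ be the
graded commutator with $d_E$. We have $d_E^2(z)=h'(z)-zh$ and
$d'(h')=0$. It follows that $B'=(B'{}^*,d',h')$ is a CDG-ring and that
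$E$ is a CDG-bimodule over $B'$ and $B$.

The projection $e\in B'$ onto $v_0B^*$ is an idempotent with $d'(e)=0$
and $eh'=h'e$. There are identifications $eB'e=B$ and $B'e=E$. As a
graded left $B^*$-module, $eB'=\Hom_B(E,B)$ is a product of shifts
of $B^*$.

The idea of using infinite matrix rings to produce coherence goes back
to Lenzing \cite{Len}.

\begin{lem}\label{matrix}
The ring $B'{}^*$ is graded right coherent.
\end{lem}

\begin{proof}
A morphism of finitely generated free graded right $B'{}^*$-modules has
the form $\Hom(E,f)$ for a morphism $f\colon E_1\to E_2$ between finite
direct sums of shifts of $E$. The kernel of $f$ has at most $\kappa$
elements, so it is a quotient of $E$. As $E$ is projective, we get an
exact sequence
$$
 \Hom(E,E)\rarrow\Hom(E,E_1)\rarrow\Hom(E,E_2).
$$
Thus the kernel of $\Hom(E,f)$ is finitely generated.
\end{proof}

\subsection{The corner functor}
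The DG-functor $X\mapsto Xe=X\ot_{B'}E$ is exact and preserves direct
limits. It therefore induces a continuous functor
$$
 q\colon\Dco(B')\rarrow\Dco(B).
$$
The right adjoint DG-functor $J\mapsto\Hom_B(E,J)$ preserves
graded-injectivity, and the counit $\Hom_B(E,J)e\to J$ is an
isomorphism. Hence $q$ has a fully faithful right adjoint.

\begin{lem}\label{products}
If $B$ satisfies $(\mathrm P_n)$, then $q$ preserves products.
\end{lem}

\begin{proof}
Let $J$ be a graded-injective module over $B'$. Since
$Je=\Hom_{B'}(eB',J)$, for any graded right $B^*$-module $M$ we have
$$
 \Ext^p_{B^*}(M,Je)\simeq\Hom_{B'{}^*}(\Tor_p^{B^*}(M,eB'),J).
$$
This vanishes for $p>n$ by $(\mathrm P_n)$. Truncating an injective
coresolution of the CDG-module $Je$, we obtain an exact sequence
$$
 0\rarrow Je\rarrow I^0\rarrow\dotsb\rarrow I^n\rarrow0
$$
with all $I^p$ graded-injective. Thus $Je\to\Tot(I^\bullet)$ is
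invertible in $\Dco(B)$.

Products in a coderived category are computed by products of
graded-injective representatives. Given a family $(J_i)$, choose a
coresolution $I_i^\bullet$ for each $J_ie$. Their product is again a
finite exact sequence, because they all have length $n$. So
$(\prod_iJ_i)e\to\prod_i\Tot(I_i^\bullet)$ is invertible in $\Dco(B)$,
as required.
\end{proof}

\begin{thm}\label{dualizable}
If $B$ satisfies $(\mathrm P_n)$ for some $n$, then\/ $\Dco(B)$ and\/
$\Dctr(B)$ are dualizable, and all the conclusions of
Corollary~\ref{compacts}\textup{(c)} hold.
\end{thm}

\begin{proof}
By Lemma~\ref{products}, the continuous functor $q$ preserves all
limits. So it has a left adjoint $\ell$ \cite[Corollary~5.5.2.9]{HTT}.
As the right adjoint of $q$ is fully faithful, so is the left one, and
$q\ell\simeq\mathrm{id}$. Thus $\Dco(B)$ is a retract of $\Dco(B')$ by
continuous functors. The latter category is compactly generated by
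Lemma~\ref{matrix} and Theorem~\ref{co-facts}(c). Hence $\Dco(B)$ is
dualizable, and so is its dual $\Dctr(B)$.
\end{proof}

\begin{rem}
Let $R$ be an ordinary ring. Its non-coherence rank in \cite{Ef} is
defined through the derived functors $L_p\hat{\mathcal Y}$, where
$\hat{\mathcal Y}$ is left adjoint to the colimit functor from
ind-modules to modules. The free modules $R^{(I)}$ are projective
generators of the category of ind-modules, and
$\Hom(R^{(I)},L_p\hat{\mathcal Y}(M))=\Tor_p^R(M,R^I)$. So
$(\mathrm P_n)$ says precisely that $L_p\hat{\mathcal Y}=0$ for $p>n$.
\end{rem}

\subsection{An example}
The following ring is inspired by Keller's use of an idempotent ideal in
the Jacobson radical \cite{Kel}.

\begin{ex}[Dualizable but not compactly generated]\label{almost}
Let $V$ be a valuation domain whose maximal ideal satisfies
$\fm=\fm^2\ne0$. Denote its residue field by $k$ and its fraction field
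by $K$. Put $V[\epsilon]=V\oplus V\epsilon$ with $\epsilon^2=0$, and
consider the subring
$$
 \Lambda=V\oplus\fm\epsilon\subset V[\epsilon].
$$
It is local. Its maximal ideal $\fn=\fm\oplus\fm\epsilon=\fm\Lambda$ is
the directed union of the free modules $t\Lambda$, \ $0\ne t\in\fm$. So
$k=\Lambda/\fn$ has flat dimension at most $1$ over $\Lambda$.

Let us check $(\mathrm P_1)$. For $M=\Lambda^I$ we have
$\fm\,V[\epsilon]^I\subset M\subset V[\epsilon]^I$. Since $\fm=\fm^2$,
this gives $\fm M=N\oplus N\epsilon$ with $N=\fm V^I$. The $V$-module
$N$ is torsion-free, hence flat, and $\fm N=N$. Therefore
$\fm M\simeq N\ot_V\Lambda$ is flat over $\Lambda$. The quotient
$M/\fm M$ is a $k$-vector space, so $M$ has flat dimension at most $1$.

By \cite[Proposition~7.12]{Neem}, every compact object of
$\Dctr(\Lambda)$ is isomorphic to $P^\dagger$, where $P$ is a bounded
above complex of finitely generated projective modules with $H^i(P)=0$
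for $i\ll0$. As $k$ has finite flat dimension, $H^i(P\ot_\Lambda k)=0$
for $i\ll0$. Over a local ring, $P$ is homotopy equivalent to a minimal
complex of free modules, whose ranks are the dimensions of these spaces.
So every compact object is a bounded complex of finitely generated free
modules, up to isomorphism.

Now $K[\epsilon]$ is a localization of $\Lambda$, so
$$
 F=(\dotsb\rarrow K[\epsilon]\overset\epsilon\rarrow K[\epsilon]
 \overset\epsilon\rarrow K[\epsilon]\rarrow\dotsb)
$$
is an acyclic complex of flat modules. It receives no nonzero morphism
from a compact object of $\Dctr(\Lambda)$. It is nonzero in
$\Dctr(\Lambda)$, because $K\ot_\Lambda F$ is not acyclic. Hence
$\Dctr(\Lambda)$ is not compactly generated. By
Corollary~\ref{compacts}(b), neither is $\Dco(\Lambda)$. Both categories
are dualizable by Theorem~\ref{dualizable}.
\end{ex}

\Section{A Nonzero Coderived Category with Zero Dual}

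Here we show that Theorem~\ref{intro-dualizable} fails without a
hypothesis on $B$. The input is a recent result of Dai and Hu.

\begin{thm}[{\cite[Proposition~4.3]{DH}}]\label{dai-hu}
For every field $k$, there is a faithfully flat inclusion $A\subset A'$
of nonzero commutative von Neumann regular $k$-algebras such that\/
$\Ext^p_A(A',A)=0$ for all $p\ge0$.
\end{thm}

We use curvature to annihilate the $A'$-modules. The mechanism is the
vanishing of the derived categories of a polynomial ring whose variable
is the curvature, known from \cite{KLN}.

\subsection{The construction}
Let $W$ be the contractible complex of vector spaces
$A'\xrightarrow{\mathrm{id}}A'$ in degrees $0$ and $1$, and let $T(W)$
be its tensor algebra over $k$. The DG-algebra $\tA=A\ot_kT(W)$ is
quasi-isomorphic to $A$. The inclusion $A\subset A'$, the identity of
$W^0$, and the zero map on $W^1$ define a surjective morphism of
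DG-algebras $\tA\to A'$. Let $\fa$ be its kernel.

Adjoin a central variable $u$ of degree $2$, and put
$$
 B^*=\tA[u]/(\fa u)=\tA\oplus A'u\oplus A'u^2\oplus\dotsb,
 \qquad d(u)=0,\quad h=u .
$$
This is a CDG-ring. Its quotient $B/uB$ is the DG-algebra $\tA$, and its
quotient $B/\fa$ is the CDG-ring $(A'[u],0,u)$. For a right CDG-module
$X$ over $B$, the submodule $X\fa$ is annihilated by $u$. So it is a
DG-module over $\tA$, and in particular a complex of $A$-modules.

\begin{lem}\label{kill}
Every right CDG-module $Y$ over $B/\fa$ is coacyclic over $B$.
Consequently, $X\fa\to X$ is invertible in\/ $\Dco(B)$ for every $X$.
\end{lem}

\begin{proof}
A CDG-module over $B/\fa$ is a graded module over the polynomial ring
$A'[\delta]$, with $u=\delta^2$. There is an exact sequence
$$
 0\rarrow Y[-1]\ot_{A'}A'[\delta]\rarrow Y\ot_{A'}A'[\delta]
 \rarrow Y\rarrow0,
$$
whose first map is $y\ot p\mapsto y\delta\ot p-y\ot\delta p$. The first
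two terms are contractible over $A'[u]$. Indeed, with the appropriate
signs, a contraction sends $y\ot\delta^{2j+1}$ to $y\ot\delta^{2j}$ and
$y\ot\delta^{2j}$ to zero. So $Y$ is coacyclic. For the second
assertion, take $Y=X/X\fa$.
\end{proof}

\subsection{The two categories computed}

\begin{thm}\label{zero-dual}
For the CDG-ring just constructed, $\Dctr(B)=0$ and\/ $\Dco(B)\ne0$.
\end{thm}

\begin{proof}
For a complex of $A$-modules $Y$, put $G(Y)=Y\ot_kT(W)$. This is a
DG-module over $\tA$, hence a CDG-module over $B$. The DG-functor $G$ is
exact and preserves direct limits, so it induces a continuous functor
$\Dco(A)\to\Dco(B)$. Every DG-module $X$ over $\tA$ has the standard
resolution
$$
 0\rarrow G(X\ot_kW)\rarrow G(X)\rarrow X\rarrow0,
$$
whose first term is contractible because $W$ is. Hence $G(X)\simeq X$ in
$\Dco(B)$. By Lemma~\ref{kill}, it follows that $G$ is essentially
surjective and that $G(A')\simeq A'\simeq0$.

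Let $\Theta\in\Dco(B)^\vee$. By Theorem~\ref{duality} for the ring $A$,
we have $\Theta G\simeq{-}\ot_AF$ for a complex of flat $A$-modules $F$.
The complex $A'\ot_AF$ is acyclic, so $F$ is acyclic by faithful
flatness. All $A$-modules are flat, so $F$ is a flat CDG-module. Thus
$\Theta G=0$ and $\Theta=0$. Now Theorem~\ref{duality} for $B$ gives
$\Dctr(B)=0$.

For the other assertion, let $\sN$ be the class of complexes of
$A$-modules $Y$ with $\mathbb R\Hom_A(Y,A)=0$. It is a localizing
subcategory of the ordinary derived category of $A$, and so it is closed
under direct limits of complexes. By Theorem~\ref{dai-hu} it contains
$A'$, and therefore all complexes of $A'$-modules. It does not
contain $A$.

Consider the class of CDG-modules $X$ over $B$ with $X\fa\in\sN$. It
contains the contractible modules, since a contraction of $X$ preserves
$X\fa$. It is closed under direct limits, since $X\mapsto X\fa$ commutes
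with them. It is also closed under extensions. Indeed, an exact sequence
$0\to X\to Y\to Z\to0$ gives an exact sequence
$$
 0\rarrow X\cap Y\fa\rarrow Y\fa\rarrow Z\fa\rarrow0,
$$
and $(X\cap Y\fa)/X\fa$ is a complex of $A'$-modules, being annihilated
by $\fa$ and $u$. By Theorem~\ref{co-facts}(b), we conclude that
$X\fa\in\sN$ for every coacyclic $X$.

For $X=\tA$ we have $X\fa=\fa$. This complex is not in $\sN$, because
$\tA/\fa=A'$ is in $\sN$ while $\tA\simeq A$ is not. So $\tA$ is a
nonzero object of $\Dco(B)$.
\end{proof}

\Section{Comparison with Positselski's Coderived Category}

A CDG-module is \emph{Positselski-coacyclic} if it lies in the smallest
triangulated subcategory of the homotopy category that contains the
totalizations of short exact sequences and is closed under direct sums.
Every such module is coacyclic. If two terms of a short exact sequence
are Positselski-coacyclic, then so is the third.

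\subsection{Derived limits over a measurable cardinal}
Let $\kappa$ be a measurable cardinal, and let $\cU$ be a nonprincipal
$\kappa$-complete ultrafilter on $\kappa$. It contains all the final
segments. For an inverse system of abelian groups
$X=(X_\alpha)_{\alpha<\kappa}$, the groups $\lm^pX$ are the cohomology
of the standard complex with terms
$$
 C^p(X)=\prod_{\alpha_0<\dotsb<\alpha_p}X_{\alpha_0},\qquad p\ge0 .
$$
Let $X^\cU$ be the system of ultrapowers $(X_\alpha^\kappa/\cU)$.
Part~(a) of the next lemma is the familiar argument for the vanishing of
derived limits at large cardinals; cf.~\cite{BL}.

\begin{lem}\label{ultra}
\textup{(a)} The diagonal embedding $X\to X^\cU$ induces zero on\/
$\lm^p$ for $p\ge1$. In particular, $\lm^pX=0$ for $p\ge1$ if all the
groups $X_\alpha$ have cardinality less than $\kappa$. \par
\textup{(b)} Each functor\/ $\lm^p$, \ $p\ge0$, preserves arbitrary
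direct sums of inverse systems indexed by $\kappa$.
\end{lem}

\begin{proof}
(a) Given a $p$-cocycle $c$, let
$b(\alpha_0,\dotsc,\alpha_{p-1})\in X_{\alpha_0}^\cU$ be the class of
the function $\beta\mapsto c(\alpha_0,\dotsc,\alpha_{p-1},\beta)$. The
cocycle identity at $(\alpha_0,\dotsc,\alpha_p,\beta)$ gives
$db=(-1)^pc$ in $C^p(X^\cU)$. When all $X_\alpha$ have cardinality less
than $\kappa$, the embedding $X\to X^\cU$ is an isomorphism by
$\kappa$-completeness.

(b) Let $X=\bigoplus_iX^i$. The map $\bigoplus_i\lm^pX^i\to\lm^pX$ is
injective, as one sees by projecting to the summands. We prove its
surjectivity, for all families at once, by induction on $p$.

Let $(x_\alpha)\in\lm X$. The supports of the elements
$x_\alpha\in\bigoplus_iX^i_\alpha$ form an increasing chain of finite
sets. This chain stabilizes, since $\kappa$ has uncountable cofinality.
This settles the case $p=0$.

Let $p\ge1$. For a function $x\colon\kappa\to X_\alpha$, only finitely
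many of the sets $\{\beta\mid x(\beta)_i\ne0\}$ belong to $\cU$.
Otherwise, countable completeness would give a point $\beta$ for which
$x(\beta)$ has infinite support. So the projections define a morphism of
inverse systems $X^\cU\to\bigoplus_i(X^i)^\cU$. The sum of the diagonal
embeddings $X\to\bigoplus_i(X^i)^\cU$ thus factors through $X^\cU$, and
it induces zero on $\lm^p$ by~(a).

Put $Z^i=(X^i)^\cU/X^i$. We have shown that the connecting map
$$
 \lm^{p-1}\bigoplus\nolimits_iZ^i\rarrow\lm^pX
$$
is surjective. By induction, its source is $\bigoplus_i\lm^{p-1}Z^i$. By
naturality of the connecting maps, it factors through
$\bigoplus_i\lm^pX^i$.
\end{proof}

\subsection{The two coderived categories can differ}
We need a standard fact about bicomplexes \cite[Lemma~6.2(a)]{PS}: if
$C^{p,j}=0$ for $p<0$ and the complex $C^{\bullet,j}$ is acyclic for
every $j$, then the direct sum totalization $\Tot^\sqcup(C)$ is acyclic.

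\begin{thm}\label{measurable}
Suppose that there is a measurable cardinal. Then there are a Boolean
ring $R$ and a complex of $R$-modules $Y$ that is coacyclic but not
Positselski-coacyclic. Moreover, there is an exact coproduct-preserving
functor from\/ $\DP(R)$ to the derived category of abelian groups that
is not isomorphic to ${-}\ot_RF$ for any complex $F$.
\end{thm}

\begin{proof}
For $\alpha<\kappa$, let $e_\alpha\colon\kappa\to\boF_2$ be the
characteristic function of $\{\beta\mid\beta<\alpha\}$. Let $R$ be the
ring of functions with basis consisting of $1$ and the $e_\alpha$, \
$0<\alpha<\kappa$. Let $S=\boF_2$ be the quotient of $R$ by the ideal
generated by all the $e_\alpha$.

For an $R$-module $M$, let $C^\bullet(M)$ be the standard complex of the
decreasing system of subgroups $(1-e_\alpha)M$. Each $C^p$ is an exact
functor of $M$. For a complex of $R$-modules $X$, put
$$
 \Theta(X)=\Tot^\sqcup C^\bullet(X).
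$$
The functor $\Theta$ is exact and preserves shifts, cones, and
homotopies. So it takes totalizations of short exact sequences to
acyclic complexes.

For any family of complexes, the map
$\bigoplus_iC^\bullet(X_i^j)\to C^\bullet(\bigoplus_iX_i^j)$ is
injective, and it is a quasi-isomorphism for each $j$ by
Lemma~\ref{ultra}(b). Applying the fact about bicomplexes to the
cokernel, we see that $\bigoplus_i\Theta(X_i)\to\Theta(\bigoplus_iX_i)$
is a quasi-isomorphism. Therefore $\Theta$ takes Positselski-coacyclic
complexes to acyclic ones, and induces an exact coproduct-preserving
functor on $\DP(R)$.

We claim that $C^\bullet(R)$ is acyclic. Consider the exact sequence of
inverse systems
$$
 0\rarrow(1-e_\alpha)R\rarrow R\rarrow e_\alpha R\rarrow0 .
$$
The constant system $R$ has no higher limits. Neither does
$(e_\alpha R)$, by Lemma~\ref{ultra}(a). It remains to show that the
injective map $R\to\lm e_\alpha R$ is surjective. Let $(f_\alpha)$ be a
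compatible family. Let $s_\alpha$ be the finite set of those
$\gamma<\alpha$ for which $e_\gamma$ occurs in $f_\alpha$. Then
$s_\alpha=s_\beta\cap\alpha$ for $\alpha<\beta$, so these sets stabilize
at a finite set $s$. For large $\alpha$ we have
$f_\alpha=\sum_{\gamma\in s}e_\gamma+ce_\alpha$, with $c\in\boF_2$
independent of $\alpha$. So the family comes from
$\sum_{\gamma\in s}e_\gamma+c\in R$, which proves the claim.

By Lemma~\ref{ultra}(b), $C^\bullet(P)$ is acyclic for every free module
$P$. Hence $\Theta$ takes every complex of free modules to an acyclic
complex. On the other hand, the system $(1-e_\alpha)S=S$ is constant, so
$\Theta(S)\simeq S\ne0$.

Let $Y=(\dotsb\to P_1\to P_0\to S\to0)$ be an augmented free resolution.
Then $\Theta(Y)\simeq\Theta(S)\ne0$, so $Y$ is not
Positselski-coacyclic. All modules over a Boolean ring are flat, so the
acyclic complex $Y$ is a direct limit of contractible complexes. It
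follows that $Y$ is coacyclic, and that $Y\ot_RF$ is acyclic for every
complex $F$. The latter shows that $\Theta\not\simeq{-}\ot_RF$.
\end{proof}

\begin{rem}
Under the same assumption, this answers the question about flat modules
in \cite[Section~0.2]{PS}. The complex $Y$ is a nonzero object of
Positselski's coderived category of flat $R$-modules, and it vanishes in
$\Dctr(R)$. So the natural functor from the homotopy category of
projective $R$-modules to that coderived category is not an equivalence.
\end{rem}

\subsection{The two coderived categories can agree}
The other direction rests on a theorem of Todorcevic.

\begin{thm}[{\cite[Sections~7.3 and~9.1]{Tod};
see also \cite[Section~3]{LR}}]\label{rho}
Let $\mu$ be an infinite cardinal that is regular or satisfies\/
$\square_\mu$. Then there is a function $\rho(\alpha,\beta)<\cf\mu$,
defined for $\alpha<\beta<\mu^+$, such that
\begin{align*}
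 \rho(\alpha,\gamma)&\le\max(\rho(\alpha,\beta),\rho(\beta,\gamma)),\\
 \rho(\alpha,\beta)&\le\max(\rho(\alpha,\gamma),\rho(\beta,\gamma))
\end{align*}
whenever $\alpha<\beta<\gamma$, and each of the sets
$\{\alpha<\beta\mid\rho(\alpha,\beta)\le\xi\}$, \ $\xi<\cf\mu$, has
cardinality less than $\mu$.
\end{thm}

\begin{thm}\label{square}
Suppose that there are no weakly inaccessible cardinals and that\/
$\square_\mu$ holds for every singular cardinal $\mu$. Then every
coacyclic CDG-module, over any CDG-ring, is Positselski-coacyclic.
\end{thm}

\begin{proof}
Let $\sN$ be the class of Positselski-coacyclic modules. By
Theorem~\ref{co-facts}(b), we have to show that $\sN$ is closed under
direct limits. Every infinite directed poset is the union of a chain of
directed subposets of smaller cardinality \cite[Lemma~1.6]{AR}. So it
suffices to treat direct systems $(X_\alpha)_{\alpha<\theta}$ in $\sN$
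indexed by an ordinal $\theta$.

We use induction on $\theta$. After passing to a cofinal subset, we may
assume that $\theta$ is an infinite regular cardinal. For
$\theta=\omega$, the telescope sequence applies. Otherwise
$\theta=\mu^+$ for some $\mu$, by our hypothesis. The induction
assumption implies that $\sN$ contains every module having a continuous
filtration of length less than $\theta$ with successive quotients
in $\sN$.

First we reduce to chains of submodules, as in \cite{Sto}. The kernel
$K_\alpha$ of the surjection
$\bigoplus_{\beta\le\alpha}X_\beta\to X_\alpha$ belongs to $\sN$. These
kernels form a chain of submodules, and the sequence
$$
 0\rarrow\bigcup\nolimits_\alpha K_\alpha\rarrow
 \bigoplus\nolimits_{\beta<\theta}X_\beta\rarrow\clm X_\alpha\rarrow0
$$
is exact. So we may assume that the $X_\alpha$ form a chain of
submodules, with union $X$.

Take $\rho$ as in Theorem~\ref{rho}. For $\xi<\cf\mu$, write
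$\alpha<_\xi\beta$ if $\alpha<\beta$ and $\rho(\alpha,\beta)\le\xi$. The
first inequality makes $<_\xi$ a partial order. By the second, the
$<_\xi$-predecessors of any $\beta$ form a well-ordered chain. Its order
type, which we call the \emph{height} of $\beta$, is less than $\mu$.

Let $M_\xi$ be the colimit of the diagram $(X_\alpha)$ over the poset
$(\theta,<_\xi)$. The orders $<_\xi$ increase with $\xi$, and their
union is the usual order on $\theta$. Hence $X=\clm_{\xi<\cf\mu}M_\xi$.
By the induction assumption, it is enough to show that $M_\xi\in\sN$.

For $\eta\le\mu$, let $M(\eta)$ be the colimit of the same diagram over
the elements of height less than $\eta$. Then $M(0)=0$ and
$M(\mu)=M_\xi$, and the chain $M(\eta)$ is continuous at limit ordinals.
Let $X_\beta^-\subset X_\beta$ be the union of the $X_\alpha$ with
$\alpha<_\xi\beta$, taken to be zero if there are none. The module
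$M(\eta+1)$ is the pushout of
$$
 M(\eta)\longleftarrow\bigoplus\nolimits_\beta X_\beta^-
 \rarrow\bigoplus\nolimits_\beta X_\beta,
$$
where $\beta$ ranges over the elements of height $\eta$. So
$M(\eta)\to M(\eta+1)$ is injective, with cokernel
$\bigoplus_\beta X_\beta/X_\beta^-$. Each $X_\beta^-$ belongs to $\sN$
by the induction assumption, and hence so does this cokernel. Thus
$M_\xi$ has a continuous filtration of length $\mu<\theta$ with
quotients in $\sN$, and therefore $M_\xi\in\sN$.
\end{proof}

By Jensen's theorem \cite{Jen}, $\square_\mu$ holds in the constructible
universe for every uncountable $\mu$. So the hypotheses of
Theorem~\ref{square} hold in that universe, cut off at its first
inaccessible cardinal if it has one. Together with
Theorem~\ref{measurable}, this proves the independence asserted after
Theorem~\ref{intro-independence}.

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek, J.~Rosick\'y. \emph{Locally presentable and
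accessible categories}. Cambridge University Press, 1994.

\bibitem{Bec} H.~Becker. Models for singularity categories.
\emph{Adv.\ Math.} \textbf{254} (2014).

\bibitem{BL} J.~Bergfalk, C.~Lambie-Hanson. The cohomology of the
ordinals~I: Basic theory and consistency results. Preprint, 2019.

\bibitem{Ch} S.~U.~Chase. Direct products of modules.
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{97} (1960).

\bibitem{DH} G.~Dai, J.~Hu. Gorenstein and Ding injectivity over
coherent rings. arXiv:2611.29347.

\bibitem{Ef} A.~I.~Efimov. Theorem of the heart for Weibel's homotopy
$K$-theory. arXiv:2603.08653.

\bibitem{GP} J.~O.~G\'omez, L.~Pol. Descent and finite permutation
resolutions for discrete groups. arXiv:2605.31384.

\bibitem{Jen} R.~B.~Jensen. The fine structure of the constructible
hierarchy. \emph{Ann.\ Math.\ Logic} \textbf{4} (1972).

\bibitem{Jor} P.~J\o rgensen. The homotopy category of complexes of
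projective modules. \emph{Adv.\ Math.} \textbf{193} (2005).

\bibitem{Kel} B.~Keller. A remark on the generalized smashing
conjecture. \emph{Manuscripta Math.} \textbf{84} (1994).

\bibitem{KLN} B.~Keller, W.~Lowen, P.~Nicol\'as. On the (non)vanishing
of some ``derived'' categories of curved dg algebras.
\emph{J.~Pure Appl.\ Algebra} \textbf{214} (2010).

\bibitem{Kra} H.~Krause. The stable derived category of a Noetherian
scheme. \emph{Compos.\ Math.} \textbf{141} (2005).

\bibitem{LR} C.~Lambie-Hanson, A.~Rinot. Knaster and friends~III:
Subadditive colorings. \emph{J.~Symb.\ Logic} \textbf{88} (2023).
arXiv:2106.10730.

\bibitem{Len} H.~Lenzing. Endlich pr\"asentierbare Moduln.
\emph{Arch.\ Math.} \textbf{20} (1969).

\bibitem{HTT} J.~Lurie. \emph{Higher topos theory}. Princeton University
Press, 2009.

\bibitem{SAG} J.~Lurie. \emph{Spectral algebraic geometry}. Book
manuscript, 2018.

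\bibitem{Neem} A.~Neeman. The homotopy category of flat modules, and
Grothendieck duality. \emph{Invent.\ Math.} \textbf{174} (2008).

\bibitem{Pos} L.~Positselski. Two kinds of derived categories, Koszul
duality, and comodule-contramodule correspondence.
\emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{212} (2011).

\bibitem{PS5} L.~Positselski, J.~\v S\v tov\'\i\v cek. Coderived and
contraderived categories of locally presentable abelian DG-categories.
\emph{Math.\ Z.} \textbf{308} (2024). arXiv:2210.08237.

\bibitem{PS} L.~Positselski, J.~\v S\v tov\'\i\v cek. Contraderived
categories of CDG-modules. arXiv:2401.07021.

\bibitem{PSc} L.~Positselski, J.~\v S\v tov\'\i\v cek. Compact
generators of the contraderived category of contramodules.
arXiv:2412.20494.

\bibitem{Sto} J.~\v S\v tov\'\i\v cek. On purity and applications to
coderived and singularity categories. arXiv:1412.1615.

\bibitem{Tod} S.~Todorcevic. \emph{Walks on ordinals and their
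characteristics}. Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
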